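\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Energy identity and absence of bubbling for the Helfrich problem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimising sequences for the Canham-Helfrich energy among closed immersed surfaces of given genus, area and volume, with no restriction on the spontaneous curvature or the energy.
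Their varifold limits lose no energy and are branched immersions, real analytic except possibly at branch points of even multiplicity.
The main result is that a limit does not split into bubbles unless it has zero energy or consists of exactly two round spheres.
In genus zero the infimum is therefore the energy of a single real analytic branched sphere, for all constraints outside one explicit curve and one explicit sequence of points.
The proof rests on a first variation formula for opening catenoidal necks.
\end{abstract}
\textbf{Keywords.} Canham-Helfrich energy, energy identity, bubbling, neck condition, branch points\\
\textbf{MSC.} 35J35, 49J45, 49Q10, 49Q20, 53A05

\section{Introduction}
\label{sec:1}

The subject of this article is the Helfrich energy
\begin{equation}
W(f):=\int_\Sigma (H-H_0)^2\,d\mu
\end{equation}
of an immersion $f:\Sigma\to\R^3$ of a closed oriented surface. We write $\mu$ for the area measure, $\nu$ for the unit normal and $A$ for the second fundamental form. The mean curvature is defined by $\Delta_ff=H\nu$, and $H_0\in\R$ is the spontaneous curvature. In the membrane model of Canham \cite{Canham} and Helfrich \cite{Helfrich} one minimises $W$ for given values of
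\[
\Area(f)=\int_\Sigma d\mu,\qquad \Vol(f)=\frac13\int_\Sigma f\cdot\nu\,d\mu .
\]
This leads to the Lagrangian $L:=W+\lambda_1\Area+\lambda_2\Vol$ and its Euler-Lagrange equation
\begin{equation}
\label{eq:EL}
2\Delta_fH+2(H-H_0)|A|^2-H(H-H_0)^2-\lambda_1H+\lambda_2=0 .
\end{equation}

For $H_0=0$ the existence theory is well developed. The unconstrained problem was solved in \cite{Simon,BK}, and the constrained one in \cite{Schygulla,KMR,MS2,ScharrerTori,KM}.

For $H_0\neq0$ the energy is not lower-semicontinuous under varifold convergence \cite{GB}, and minimising sequences may fall apart. Choksi and Veneroni \cite{CV} obtained axisymmetric minimisers as finite systems of surfaces. Mondino and Scharrer \cite{MS} showed that the infimum over weak branched spheres is attained by a tree of $N$ spheres, each smooth away from its branch points, with $N=1$ for small $|H_0|$. For arbitrary genus, Eichmann \cite[Thm.~1.1]{Eichmann} proved that a minimising sequence of immersions subconverges to an oriented varifold whose energy is at most the infimum. Outside finitely many points this varifold is locally a union of $C^{1,\beta}\cap W^{2,2}$ graphs. Rupp and Scharrer \cite{RS} found embedded minimising spheres below an energy threshold. Scharrer \cite{Scharrer} extended this to embedded surfaces of genus at most $g$, and proved lower-semicontinuity without minimality. In these works bubbling is excluded by inequalities of Li-Yau type, hence only at low energy.

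Here we describe the limit at all energies. Let $\Sigma$ be connected of genus $g$ and put
\[
M_g(a,v):=\{f:\Sigma\to\R^3\text{ smooth immersion}:\ \Area(f)=a,\ \Vol(f)=v,\ 0\in f(\Sigma)\},
\]
\[
E_g:=\inf\{W(f):f\in M_g(a,v)\}.
\]
We assume $36\pi v^2<a^3$, since otherwise $M_g(a,v)$ contains at most round spheres. A sphere of \emph{signed radius} $r\neq0$ has $H=-2/r$ and volume $4\pi r^3/3$. Pairs of round spheres whose mean curvatures add up to $2H_0$ define the curve
\begin{equation}
\Gamma:=\Big\{\Big(4\pi(r_1^2+r_2^2),\ \tfrac{4\pi}3(r_1^3+r_2^3)\Big):\ \tfrac1{r_1}+\tfrac1{r_2}=-H_0\Big\}.
\end{equation}

The limit will be a branched immersion $f$ of a closed oriented surface $S$, a priori disconnected (see Section \ref{sec:2} for the definitions). For topological reasons its branch points of even multiplicity come in pairs. We call $f$ \emph{paired} if these points are partitioned into pairs $\{p,p'\}$ with $f(p)=f(p')$. Then $\hat S$ denotes $S$ with a tube attached for each pair, so $\hat S=S$ if there are no such points. The genus of a disconnected surface is the sum of the genera of its components.

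\begin{theorem}
\label{main}
Let $g\ge0$, $H_0\in\R$ and $36\pi v^2<a^3$. Then $M_g(a,v)\neq\emptyset$. Every minimising sequence subconverges, as oriented varifolds, to the varifold $V_f$ of a paired conformal branched immersion $f:S\to\R^3$ with area $a$, volume $v$ and $\genus\hat S\le g$. It has the following properties.
\begin{itemize}
\item[(i)] $W(V_f)=W(f)=E_g$.
\item[(ii)] The map $f$ is real analytic, except possibly at branch points of even multiplicity. Away from the branch points it solves \eqref{eq:EL} for some $\lambda_1,\lambda_2$.
\item[(iii)] $\hat S$ is connected, unless $H\equiv H_0$ or $V_f$ is the sum of two round spheres with $H_1+H_2=2H_0$. In particular $\hat S$ is connected if $(a,v)\notin\Gamma$ and $2a+3H_0v\neq0$.
\item[(iv)] If $f$ is an embedding, then $S$ is connected of genus $g$, so $E_g$ is attained in $M_g(a,v)$.
\end{itemize}
\end{theorem}

This contains \cite[Thm.~1.1]{Eichmann} and turns its inequality into an equality. For spheres the statement simplifies.

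\begin{theorem}
\label{spheres}
Let $g=0$ and $36\pi v^2<a^3$. Suppose that $(a,v)\notin\Gamma$ and, if $H_0\ne0$, that $(a,v)$ is none of the points
\begin{equation}
\label{eq:points}
k\Big(\frac{16\pi}{H_0^2},-\frac{32\pi}{3H_0^3}\Big),\qquad k=3,4,\dots
\end{equation}
Then the limit in Theorem \ref{main} is a single real analytic conformal map $f:S^2\to\R^3$ with $W(f)=E_0$. Its branch points, if there are any, have odd multiplicity.
\end{theorem}

We also obtain classical minimisers. The range in the first case below does not depend on $v$, and $H_0$ is arbitrary in the second.

\begin{theorem}
\label{classical}
Let $36\pi v^2<a^3$.
\begin{itemize}
\item[(a)] If $(a,v)\notin\Gamma$ and $\sqrt{E_0}+|H_0|\sqrt a<\sqrt{48\pi}$, then $E_0$ is attained by a real analytic immersion of $S^2$. The inequality holds whenever $H_0^2a\le2\pi(2-\sqrt3)$.
\item[(b)] For all $g$, $H_0$ and $a$ there is $\delta>0$ such that $E_g$ is attained by a real analytic embedding of genus $g$ whenever $36\pi v^2>(1-\delta)a^3$.
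\end{itemize}
\end{theorem}

Both exceptions in Theorem \ref{main}(iii) occur. We do not exclude branch points in general, nor a loss of genus when $f$ has multiple points; see Remark \ref{sharp}.

The proof has three parts. First we show that branch points can be resolved, and tubes attached at multiple points, at arbitrarily small cost. Enneper surfaces were glued into branch points before by Lamm and Sch\"atzle \cite{LS}. For embedded limits we use a strict inequality of the type of Bauer and Kuwert \cite{BK}. This gives (i) and (iv).

The second part is regularity. Away from branch points we follow Simon's hole filling \cite{Simon}, correcting the constraints as in \cite{Schygulla,Eichmann}. At branch points we vary the potential in the spinor representation, an approach developed for the Willmore energy by Schmidt \cite{Schmidt} and by Ogilvie and Schmidt \cite{OS}.

The third part is the main one. Joining two touching sheets by $n$ catenoids of signed size $t$ changes $L$ by $-4\pi nt(H(p)+H(q)-2H_0)+o(t)$. The vanishing of the bracket is the neck condition of membrane physics \cite{SBL,FMRWZ,YDT}, and catenoidal bridges are a familiar comparison device, see e.g.\ \cite{KM,SW}. The point here is that among immersions both signs of $t$ are allowed, and that two bubbles can be made to touch at \emph{any} two points. The neck condition then forces constant mean curvature on each bubble.

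Section \ref{sec:2} constructs the limit, and Section \ref{sec:3} corrects area and volume. Section \ref{sec:4} contains the comparison surfaces, Section \ref{sec:5} the neck formula and Section \ref{sec:6} the regularity. The theorems are proved in Section \ref{sec:7}. Quoted results are stated in Appendix \ref{sec:A}.

\section{Compactness}
\label{sec:2}

We write $D_r(z)$ for discs in $\C=\R^2$, and $D_r=D_r(0)$. A \emph{weak immersion} is a map of class $W^{2,2}_{loc}\cap W^{1,\infty}_{loc}$ whose induced metric is locally uniformly positive definite. A \emph{branched immersion} is a continuous map $F:S\to\R^3$ with $\int(1+|A|^2)\,d\mu<\infty$ which is a weak immersion outside a finite set and is conformal in some oriented chart around each point of that set. By Theorem \ref{KL} these points have a multiplicity $m(p)\geq1$. We set $m=1$ elsewhere. The branch points are those with $m\geq2$, and an embedding is injective and unbranched. A \emph{flat cone} of multiplicity $m$ with vertex $x_0$ is a map $z\mapsto x_0+\iota(z^m)$, where $\iota:\C\to\R^3$ is real linear and injective.

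The oriented varifold \cite{Hutchinson} of $F$ is the measure $V_F=(F,\nu)_\#\mu$ on $\R^3\times S^2$. As in \cite{Eichmann}, $W(V):=\int|\vec H_V(x)-H_0\xi|^2\,dV(x,\xi)$, where $\vec H_V$ is the generalised mean curvature. For $V=V_F$ this vector is the average of $H\nu$ over the preimages of $x$. By the Lusin property of Sobolev maps, almost all of $S$ is covered by countably many sets on which $F$ agrees to second order with a $C^2$ embedding. Two $C^2$ surfaces have the same mean curvature vector almost everywhere on their intersection. Hence
\begin{equation}
\label{eq:locality}
W(V_F)=W(F).
\end{equation}

Cutting off may destroy the rank condition of a weak immersion. We therefore glue by means of the following lemma.

\begin{lemma}[cf.\ Lemma 2.2 in \cite{Simon}]
\label{ext}
For $w\in W^{2,2}(D_2\setminus \overline{D_1})$ there are $\rho\in(1,2)$ and $\tilde w\in W^{2,2}\cap C^1(\C)$, supported in $D_3\setminus D_{1/2}$, such that $(w,Dw)$ and $(\tilde w,D\tilde w)$ have the same trace on $\partial D_\rho$ and
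\[
\|\tilde w\|_{W^{2,2}}+\|\tilde w\|_{C^1}\le C\|w\|_{W^{2,2}}^{3/4}\|w\|_{W^{1,2}}^{1/4}.
\]
\end{lemma}
\begin{proof}
By Fubini's theorem there is $\rho$ such that $(w,\partial_rw)|_{\partial D_\rho}$ is bounded in $H^2\times H^1$ by $C\|w\|_{W^{2,2}}$ and in $H^1\times L^2$ by $C\|w\|_{W^{1,2}}$. Interpolation gives a bound in $H^{7/4}\times H^{3/4}$. This is the trace space of $H^{9/4}(\C)\subset W^{2,2}\cap C^1$.
\end{proof}

\begin{lemma}
\label{flat}
Let $F$ be a branched immersion, $p\in S$ and $\eps>0$. There are arbitrarily small coordinate discs $D$ around $p$ with these properties.
\begin{itemize}
\item[(a)] $F|_D$ can be replaced by a piece with $\int(1+H^2)\,d\mu<\eps$, unbranched away from $p$, which near $p$ is a flat cone of multiplicity $m(p)$ with vertex $F(p)$.
\item[(b)] $F|_D$ can be extended over $\C\setminus D$ by a weak immersion with $\int H^2d\mu<\eps$, which near infinity is a flat cone of multiplicity $m(p)$.
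\end{itemize}
\end{lemma}
\begin{proof}
Along a sequence $\lambda\to0$ the maps $F_\lambda(z)=\lambda^{-m(p)}(F(\lambda z)-F(0))$ converge weakly in $W^{2,2}_{loc}(\C\setminus\{0\})$ to a flat cone $F_0$. At a branch point this is Theorem \ref{KL}. At other points it holds because $D^2F_\lambda\to0$ in $L^2_{loc}$. Apply Lemma \ref{ext} to $F_\lambda-F_0$. Then $F_0+\tilde w_\lambda$ is an immersion of $\C\setminus\{0\}$ for small $\lambda$, and its $\int H^2d\mu$ tends to zero. Use it inside or outside $\partial D_\rho$ and scale back.
\end{proof}

For $h\ge1$ let $\mathcal E_h+16\pi$ be the infimum of $\int H^2d\mu$ over closed connected oriented immersed surfaces of genus $h$. The lower-semicontinuity in the next lemma is in essence known, cf.\ \cite{MS,Scharrer}. We need the additional topological information.

\begin{lemma}
\label{limit}
Let $f_k\in M_g(a,v_k)$ have bounded energy. Along a subsequence $V_{f_k}\to V_f$, where $f:S\to\R^3$ is a paired conformal branched immersion with area $a$ and $\genus\hat S\le g$. The volume and $\int H\,d\mu$ converge, and $W(f)\le\liminf W(f_k)$. If $g=0$, all multiplicities are odd. If $f$ is an embedding, then $S$ is connected, and in case $h:=g-\genus S>0$ we have
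\begin{equation}
\label{eq:lower}
W(f)+\mathcal E_h\le\liminf W(f_k).
\end{equation}
\end{lemma}
\begin{proof}
Since $\int H_k^2d\mu_k\le2W(f_k)+2H_0^2a$, Theorem \ref{CL} provides $f$, $P$ and $\varphi_k$. Let $S_\rho$ be $S$ without the coordinate discs of radius $\rho$ around the points of $P$. On $S_\rho$ the maps $f_k\circ\varphi_k$ converge uniformly, their gradients converge boundedly in measure, and their mean curvatures converge weakly in $L^2$. The rest of $\Sigma$ has small area for small $\rho$ and large $k$. This gives the asserted convergences and the lower-semicontinuity.

The closure of $\Sigma\setminus\varphi_k(S_\rho)$ has one boundary circle for each point of $P$. Its components $N$ therefore divide $P$ into classes. Changing $\rho$ only adds collars. So along a subsequence the classes and the genera of the $N$ do not depend on $k$ and $\rho$.

\emph{The map $f$ is constant on each class.} Otherwise, for every $n$ there is $r>0$ such that, for small $\rho$ and large $k$, the connected set $f_k(N)$ contains the centres of $n$ disjoint balls of radius $r$ which miss $f_k(\partial N)$. Theorem \ref{Will}(a) gives $n\le Cr^{-2}\mu_k(N)+C$. This is false if we choose $n$ large and then $\rho$ small.

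\emph{Each class contains an even number of points of even multiplicity.} For each point of the class take a disc $D\subset D_\rho$ as in Lemma \ref{flat}(b). On an annulus in $D$, Lemma \ref{ext} applied to $f_k\circ\varphi_k-f$ lets us pass from $f_k$ on the inside to $f$ on the outside. Continue with the extension of Lemma \ref{flat}(b) and mollify. We obtain a smooth immersed surface $N'$ of the genus of $N$, whose ends are flat cones of multiplicities $m(p)$, such that
\begin{equation}
\label{eq:cap}
\int_{N'}H^2d\mu\le\int_N(H_k-H_0)^2d\mu_k+o(1)\qquad\text{as }k\to\infty\text{ and then }\rho\to0 .
\end{equation}
The Gauss map of $N'$ is constant on each end, so its total Gauss curvature lies in $4\pi\Z$. By the Gauss-Bonnet theorem it equals $2\pi\big(2-2\genus N-\sum(m(p)+1)\big)$. The claim follows.

Pair the points of even multiplicity within each class. Each $N$ contains disjoint pairs of pants, one for each of its pairs and adjacent to the two corresponding boundary circles. Hence $\hat S$ without finitely many discs embeds into $\Sigma$, and $\genus\hat S\le g$.

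Flatten a component of $S$ at its branch points by Lemma \ref{flat}(a). The same Gauss-Bonnet argument shows that it carries an even number of points of even multiplicity. Consider the graph whose vertices are the components of $S$ and whose edges are the pairs. All its degrees are even, so it has a cycle as soon as it has an edge. In that case $\genus\hat S\ge1$. This proves the statement for $g=0$.

If $f$ is an embedding, all classes are single points of multiplicity one. Then $S$ is connected and the genera of the $N'$ add up to $h$. Place the $N'$ side by side in one plane and invert at a point off the resulting surface. By Theorem \ref{Will}(b) we get $\sum\int_{N'}H^2d\mu\ge\mathcal E_h$. Together with \eqref{eq:cap} this gives \eqref{eq:lower}.
\end{proof}

\section{Area and volume correction}
\label{sec:3}

In this section $F:S\to\R^3$ is a branched immersion with area $a$ and volume $v$, and $Z\subset S$ is a finite set containing its branch points. We call $H$ \emph{constant} if it has one value almost everywhere on all of $S$.

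\begin{lemma}[cf.\ Section 4 in \cite{Eichmann}]
\label{corr}
If $H$ is not constant, there are $X_1,X_2\in C_c^\infty(S\setminus Z,\R^3)$ and $C$ with the following property. Let $G$ be a branched immersion, possibly of another closed surface, which agrees with $F$ near the supports of the $X_i$. Suppose that its area and volume differ from $a$ and $v$ by at most $\eps\le1/C$. Then there is $\xi\in\R^2$, depending smoothly on these two differences, such that $|\xi|\le C\eps$ and
\[
G_\xi=G+\xi_1X_1+\xi_2X_2
\]
has area $a$, volume $v$, nonconstant mean curvature and $|W(G_\xi)-W(G)|\le C\eps$. The same holds if $G$ agrees there with a fine mollification of $F$. If $G$ agrees with $F$ there and $F$ is critical for $L$ on $S\setminus Z$, then $|L(G_\xi)-L(G)|\le C\eps^2$.
\end{lemma}
\begin{proof}
The first variations $-\int H\nu\cdot X\,d\mu$ and $\int\nu\cdot X\,d\mu$ of area and volume are linearly independent. Choose $X_1,X_2$ on whose span they remain so. The changes of $\Area$, $\Vol$ and $W$ are smooth functions of $\xi$ that do not depend on $G$. Under mollification these functions converge in $C^2$. Now apply the inverse function theorem. The two first variations are still independent at $G_\xi$, so its mean curvature is not constant.
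\end{proof}

Now let $F$ be conformal with $H\equiv c$. Then $\Delta F=c\,\partial_1F\times\partial_2F$ and $DF$ is bounded, so $F$ is real analytic. Integrating $\Delta_F|F|^2$ gives
\begin{equation}
\label{eq:mink}
2a+3cv=0 .
\end{equation}
In particular $c\neq0$. The functional $\Area+c\Vol$ is stationary at $F$, and its second variation in the direction $\phi\nu$ is $\mathcal Q(\phi)=\int(|\nabla\phi|^2-|A|^2\phi^2)\,d\mu$. Here the constraints have to be corrected at second order. Let $\mathcal T$ be the space of $\phi\in C_c^\infty(S\setminus Z)$ with $\int\phi\,d\mu=0$.

\begin{lemma}
\label{corr2}
Let $F$ be conformal with $H\equiv c$. Suppose that $F$ is not totally umbilic, or that it parametrises $k\geq2$ round spheres, one on each component of $S$.
\begin{itemize}
\item[(a)] $\mathcal T$ is spanned by functions $\phi$ with the following property. There is a smooth family $F_s=(1+O(s^2))(F+\phi_s\nu)$ with $\phi_s=s\phi+O(s^2)\in\mathcal T$, area $a$ and volume $v$, whose mean curvature is not constant for small $s\neq0$.
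\item[(b)] Let $F$ be critical for $L$. Let $G_t$ arise from $F$ by changes in a sufficiently small fixed neighbourhood of $Z$, which alter $\Vol$ by $O(|t|^{3/4})$ and $\Area+c\Vol$ by $o(t)$. Then the area and volume of $G_t$ can be restored outside this neighbourhood while changing $L$ by $o(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
We first show that $\mathcal Q$ is indefinite on $\mathcal T$. It is positive on rapidly oscillating functions. Following \cite{BdC}, put $\phi_0=1+\frac c2F\cdot\nu$. This function is bounded, lies in $W^{1,2}$, has mean zero by \eqref{eq:mink} and satisfies $(\Delta_F+|A|^2)\phi_0=|A|^2-c^2/2$. Points have zero capacity, so we may test this equation with $1$ and with $\phi_0$. This yields $\mathcal Q(\phi_0)=-\int(|A|^2-c^2/2)\,d\mu$, which is negative unless $F$ is totally umbilic. For $k\geq2$ spheres take instead a nonzero locally constant function of mean zero. In both cases a logarithmic cutoff at $Z$ and a small correction of the mean give $\phi\in\mathcal T$ with $\mathcal Q(\phi)<0$.

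(a) Consider the $\phi\in\mathcal T$ with $\mathcal Q(\phi)=0$ and $\mathcal Q(\phi,\psi)\neq0$ for some $\psi\in\mathcal T$. One such $\phi$ exists by indefiniteness. For every $\psi$ with $\mathcal Q(\phi,\psi)\ne0$, the function $\psi-\frac{\mathcal Q(\psi)}{2\mathcal Q(\phi,\psi)}\phi$ is another one. Hence they span $\mathcal T$.

By \eqref{eq:mink} the ratio $I=\Vol/\Area^{3/2}$ is stationary at every branched immersion of constant mean curvature. Its second variation at $F$ on $\mathcal T$ is $c^{-1}a^{-3/2}\mathcal Q$. The implicit function theorem therefore solves
\[
s^{-2}\big[I(F+s(\phi+\sigma\psi)\nu)-I(F)\big]=0
\]
with $\sigma=O(s)$. A dilation by $1+O(s^2)$ restores the area. The derivative of $I$ in the direction $\psi\nu$ is $sc^{-1}a^{-3/2}\mathcal Q(\phi,\psi)+O(s^2)\neq0$, so $F_s$ does not have constant mean curvature.

(b) Fix $\phi_\pm\in\mathcal T$ with $\mathcal Q(\phi_\pm)=\pm2$ and $\zeta\in C^\infty_c(S\setminus Z)$ with $\int\zeta\,d\mu=1$. Let the neighbourhood miss their supports, and let $\eps>0$. Add $(s\phi_\pm+\sigma\zeta)\nu$ to $G_t$, where $0\le s\le\sqrt{\eps|t|}$. The volume is restored by some $\sigma=O(|t|^{3/4})$, depending continuously on $s$. The error in $\Area+c\Vol$ is then $\pm s^2+o(t)$. By the intermediate value theorem it vanishes for a suitable sign and $s$. The change of $L$ is $O(s^2+\sigma^2)\le C\eps|t|+o(t)$, and $\eps$ is arbitrary.
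\end{proof}

\section{Comparison surfaces}
\label{sec:4}

We now determine which branched immersions may be compared with a minimising sequence.

\begin{lemma}
\label{models}
Let $\eps>0$. Given a flat cone of odd multiplicity $m\geq3$, there is a smooth immersed plane with $\int H^2d\mu<\eps$ which coincides with it outside a compact set. Given two flat cones with a common vertex and multiplicities $m\equiv n \pmod 2$, there is a smooth oriented immersed annulus with $\int H^2d\mu<\eps$ whose ends coincide with those of the cones, including orientations.
\end{lemma}
\begin{proof}
Let the vertex be $0$ and consider the map into $\C\times\R$
\[
X(z)=\Big(\frac{z^m}m+\frac{\bar z^{-n}}n,\ 2\operatorname{Re}\int z^{\frac{m-n}2-1}dz\Big),
\]
with $n=-1$ in the first case. It is harmonic and conformal, with conformal factor $|z|^{m-1}+|z|^{-n-1}$. Thus it is a minimal immersion of $\C$ or of $\C\setminus\{0\}$, respectively. At infinity $X=(z^m/m,0)+O(|z|^{m-1/2})$, with corresponding bounds for the derivatives. Cutting off the error on $R<|z|<2R$ costs $O(1/R)$. For $n\geq1$ the end at $0$ is treated in the same way in the coordinate $1/z$.

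Each end is now a flat cone for $|x|\ge R'$, and it remains to rotate it into the given position. Let $\mathcal R:\R\to SO(3)$ be smooth, equal to the identity on $(-\infty,0]$ and to the required rotation on $[1,\infty)$. Apply the map $x\mapsto\mathcal R(T^{-1}\log(|x|/R'))x$ to this end. Its differential is $O(1/T)$-close to $SO(3)$ and its second derivative is $O(1/(T|x|))$. So it costs $O(1/T)$.
\end{proof}

Call a paired branched immersion $F:S\to\R^3$ with area $a$ and volume $v$ \emph{admissible} if $\genus\hat S=g$, or if $\genus\hat S<g$ and $F$ is not an embedding of a connected surface.

\begin{lemma}
\label{recovery}
Let $36\pi v^2<a^3$ and let $F$ be admissible. If $H$ is not constant, there are $F_j\in M_g(a,v)$ with nonconstant mean curvature and $W(F_j)\to W(F)$. In particular $E_g\le W(F)$. This inequality also holds if $F$ is conformal and $H$ is constant.
\end{lemma}
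\begin{proof}
Let $H$ be nonconstant, and let $\hat S$ have $N$ components and genus $\hat g$. Translate the components so that any two consecutive ones contain a pair of unbranched points with the same image, all these points being distinct. If $N=1$, $\hat g<g$ and $F$ is unbranched, choose instead one pair of distinct points with the same image. Let $Z$ consist of the chosen points and the branch points. Fix $X_1,X_2$ as in Lemma \ref{corr}, and flatten $F$ near $Z$ by Lemma \ref{flat}(a).

If $\hat g<g$, the flat part contains a cone of multiplicity at least two, or two planar discs with a common centre. It thus contains infinitely many disjoint pairs of unbranched points with the same image. Select $g-\hat g$ of them outside $Z$.

Now insert small copies of the surfaces of Lemma \ref{models}. Use a disc at each branch point of odd multiplicity. Use an annulus at each pair of even branch points, at the $N-1$ connecting pairs and at the selected pairs. The result is a weak immersion of a connected surface of genus $g$. Its energy, area and volume are arbitrarily close to those of $F$. Mollify, apply Lemma \ref{corr} and translate.

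Let now $H$ be constant. If $F$ is totally umbilic, $V_F$ is a sum of $k$ equal round spheres, and $k\geq2$ because $36\pi v^2<a^3$. We then replace $F$ by these $k$ spheres. Let $Z$ contain the branch points and, if there is one, a pair of points with the same image. The surfaces $F_s$ of Lemma \ref{corr2}(a) are admissible, so $E_g\le W(F_s)\to W(F)$.
\end{proof}

There are signed radii $r_1>0>r_2$ such that the two spheres have total area $a$ and volume $v$. Hence $M_g(a,v)\neq\emptyset$ and
\begin{equation}
\label{eq:upper}
E_g\le32\pi+16\pi H_0(r_1+r_2)+H_0^2a,\qquad |r_1+r_2|<\sqrt{a/4\pi}.
\end{equation}

On an embedded surface, additional genus costs energy. The next lemma is a version of the inequality of \cite{BK}, see also \cite{MS2}. The idea of controlling $\int H\,d\mu$ by choosing the side on which one glues is taken from \cite{SW}.

\begin{lemma}
\label{handle}
If $h\ge1$ and $F\in M_{g-h}(a,v)$ has nonconstant mean curvature, then $E_g<W(F)+\mathcal E_h$.
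\end{lemma}
\begin{proof}
Near a nonumbilic point, $F$ is the graph of $u=P+O(r^3)$ with upward normal, where $P=\alpha r^2+\beta r^2\cos2\theta$ and $\beta>0$.

Invert a Willmore minimiser of genus $h$ (Theorem \ref{Will}) at a nonumbilic point. We get a surface $N$ with $\int_NH^2d\mu=\mathcal E_h$. After a similarity its end is the graph of a function $\psi$ with $D^j(\psi-\psi_0)=O(r^{-1-j})$, where $\psi_0=\cos2\theta$. Orient the end upwards. There $H=-4r^{-2}\cos2\theta+O(r^{-3})$, so $T=\lim_{R\to\infty}\int_{N\cap\{r<R\}}H\,d\mu$ exists. The isometry $(x_1,x_2,x_3)\mapsto(-x_2,x_1,-x_3)$, followed by orienting the end upwards again, preserves $\psi_0$ and changes the sign of $T$. So we may assume $H_0T\ge0$.

Let $\eta$ be a radial cutoff with $\eta=1$ on $D_1$ and $\eta=0$ outside $D_2$. Put $\eta_R=\eta(\cdot/R)$ and $w=(1-\eta_\eps)P+\eta_R\psi_0$ with $R=1/\eps$. Then
\[
\gamma:=\int_{\R^2}\big[(\Delta w)^2-(\Delta P)^2-(\Delta\psi_0)^2\big]dx
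=2\int\Delta\big((1-\eta_\eps)P\big)\,\Delta(\eta_R\psi_0)\,dx+O(\eps^2).
\]
The radial part of $P$ does not contribute to the last integral. Both $P_0=\beta r^2\cos2\theta$ and $\Delta\psi_0$ are harmonic, so by Green's formula this integral equals
\[
\int_{\partial D_1}\big(\partial_rP_0\,\Delta\psi_0-P_0\,\partial_r\Delta\psi_0\big)=-16\pi\beta .
\]
Fix $\eps$ so small that $\gamma<0$.

For small $t>0$ replace the graph of $u$ over $D_{2R\sqrt t}$ as follows. For $r<\eps\sqrt t$ use $tN$. On the remaining annulus use the graph of
\[
u_t=(1-\eta_{\eps\sqrt t})u+\eta_{R\sqrt t}\;t\psi(\cdot/t).
\]
We have $t^{-1}u_t(\sqrt t\,\cdot)\to w$ in $C^2$ on $\Omega=D_{2R}\setminus D_\eps$. Hence $\int H^2d\mu$ changes by
\[
\mathcal E_h-t\int_{r>\eps}(\Delta\psi_0)^2+t\int_\Omega(\Delta w)^2-t\int_{D_{2R}}(\Delta P)^2+o(t)=\mathcal E_h+\gamma t+o(t).
\]
Since $\int_\Omega\Delta w=\int_{D_{2R}}\Delta P$, the integral $\int H\,d\mu$ changes by $tT+o(t)$. Area and volume change by $o(t)$. After the correction of Lemma \ref{corr} the energy is $W(F)+\mathcal E_h+(\gamma-2H_0T)t+o(t)$, which proves the claim.
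\end{proof}

\section{First variation of a neck}
\label{sec:5}

To reach the prescribed genus we have to open several necks at one touching point. We also have to allow the two sheets to exert a force on each other there.

\begin{lemma}
\label{neck}
Let $F$ be a branched immersion which is $C^1$ near two unbranched points $p\neq q$ with $F(p)=F(q)=0$ and $\nu(p)=e_3=-\nu(q)$. Suppose that
\[
\delta L(F)X=\kappa e_3\cdot(X(p)-X(q))
\]
for all $X$ supported near $p$ and $q$, and that one of the following holds.
\begin{itemize}
\item[(R)] $\kappa=0$ and $F$ is smooth near $p$ and $q$.
\item[(S)] $\kappa\neq0$, and in punctured charts centred at $p$ (upper sign) and $q$ (lower sign) $F$ is smooth with $|D^2F|\le C|\log|z||$ and $(H-H_0)\nu=\pm\frac\kappa{4\pi}e_3\log|z|+O(1)$.
\end{itemize}
Let $n\ge1$. For small $t\neq0$ of either sign one can join the two sheets by $n$ tubes, changing $F$ only in an arbitrarily small fixed neighbourhood of $\{p,q\}$. The resulting oriented surfaces $F_t$ do not depend on $\lambda_1,\lambda_2$ and contain pieces of catenoids. Their area and volume differ from those of $F$ by $O(|t|^{3/4})$, and
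\[
L(F_t)-L(F)=\begin{cases}-4\pi nt\,\big(H(p)+H(q)-2H_0\big)+o(t)&\text{in case (R)},\\[2pt] \big((n+1)\kappa+o(1)\big)\,t\log(1/|t|)&\text{in case (S)}.\end{cases}
\]
\end{lemma}
\begin{proof}
The sheet through $p$ is the graph of a function $u$ over a small disc $D$. Put $Q=\sqrt{1+|Du|^2}$. The mean curvature is $h[u]=\operatorname{div}(Du/Q)=\alpha^{ij}(Du)\partial_{ij}u$, where for bounded $\xi$
\begin{equation}
\label{eq:coeff}
|\alpha^{ij}(\xi)-\delta^{ij}|\le C|\xi|^2,\qquad|D\alpha^{ij}(\xi)|\le C|\xi|,\qquad |D^2\alpha^{ij}(\xi)|\le C .
\end{equation}
Write $y=h[u]-H_0$. As $\Vol(F)=\int F_3\nu_3\,d\mu$, the sheet contributes to $L$ the integral of $\mathcal L[u]=(y^2+\lambda_1)Q+\lambda_2u$. By assumption its first variation in the direction $\phi\in C_c^\infty(D)$ is $\kappa\phi(0)$. We attach $n$ half catenoids to this sheet.

\emph{Step 1: Construction.} Put $\tau=|t|$ and $\ell=\log(1/\tau)$. Let $\Theta=1$ in case (R) and $\Theta=\ell$ in case (S). Define
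\[
s=\tau^{3/4},\qquad d^2=\frac{\tau}{\Theta\sqrt\ell},\qquad d'=\frac d{2n},\qquad x_j=d\,e^{2\pi ij/n},\qquad r_j=|x-x_j|,
\]
for $j=1,\dots,n$. On the disjoint discs $D_{d'}(x_j)$ we have $|D^ku|\le C\Theta d^{2-k}$ for $k\le2$. So there the functions
\[
R_j=u+t\sum_{i\neq j}\log\frac{r_i}{|x_j-x_i|}
\]
satisfy $|R_j(x_j)|\le C\Theta d^2$, $|DR_j|\le C\tau/d$ and $|D^2R_j|\le C\tau/d^2$.

We cancel their affine parts at $x_j$. Choose cutoffs $\chi_1,\chi_2$ equal to $1$ on $[0,2s]$ and to $0$ on $[d',\infty)$, such that $|\chi_1^{(k)}|\le Cd^{-k}$ and $|\chi_2^{(k)}(r)|\le C\ell^{-1}r^{-k}$ for $k=1,2$. The latter is possible because $\log(d'/2s)\sim\ell/4$. Put
\[
\psi=-\sum_j\big[\chi_1(r_j)R_j(x_j)+\chi_2(r_j)DR_j(x_j)(x-x_j)\big].
\]
Then
\begin{equation}
\label{eq:psi}
\int|D^2\psi|^2dx\le C\Big(\Theta^2d^2+\frac{\tau^2}{d^2\ell}\Big)\le\frac{C\tau\Theta}{\sqrt\ell}.
\end{equation}
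Let $\Lambda$ be a smooth radial function with $\Lambda=\log|x|$ outside $D_1$, and put $\Lambda_s=\log s+\Lambda(\cdot/s)$. Fix $\eta\in C^\infty_c(D)$ with $\eta=1$ near $0$, and set
\[
\phi=t\eta\Big(\log\frac2\tau-\sum_{i<n}\log|x_n-x_i|+\sum_j\Lambda_s(x-x_j)\Big)+\psi .
\]
Over $\Omega=D\setminus\bigcup_jD_s(x_j)$ the new sheet is the graph of $u+\phi$. By the symmetry of the $x_j$,
\[
u+\phi=t\log(2r_j/\tau)+\tilde R_j\qquad\text{for }s\le r_j\le2s,
\]
where $\tilde R_j$ is $R_j$ minus its affine part at $x_j$. Over $\tau\le r_j\le s$ we use the graph of
\begin{equation}
\label{eq:inner}
c_j+\chi(r_j/s)\big[t\log(2r_j/\tau)-c_j+\tilde R_j\big],\qquad c_j=t\operatorname{arcosh}(r_j/\tau),
\end{equation}
with $\chi=0$ on $[0,\frac12]$ and $\chi=1$ near $1$. The discs $D_\tau(x_j)$ are removed.

Below, $\lesssim$ and $O^*$ allow a factor $C(\ell+|\log|x||)^C$ in pointwise estimates and a factor $C\ell^C$ in integrated ones. For $s/2\le r_j\le s$ and $k\le2$, the $k$-th derivatives of the bracket in \eqref{eq:inner} are $O^*(s^{2-k})$, since $\tau^3=s^4$. As $h[c_j]=0$, the pieces \eqref{eq:inner} have mean curvature $O^*(1)$. They contribute $O^*(\tau^{3/2})$ to energy, area and volume. So do the graphs of $u$ which they replace.

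\emph{Step 2: Expansion on $\Omega$.} Put
\[
\varrho=\max\{s,\min_jr_j\},\qquad\beta=1+\tau/\varrho^2,\qquad\omega=\tau^2\varrho^{-2}+\tau^3\varrho^{-4}\le2 .
\]
Then $|\phi|\lesssim\tau$, $|D\phi|\lesssim\tau/\varrho$ and $|D^2\phi|\lesssim\tau/\varrho^2$, and $D\phi\to0$ uniformly. Moreover $|x|\le\varrho+\sqrt\tau\le2\varrho\beta$. For $u_\theta=u+\theta\phi$ with $0\le\theta\le1$ it follows that $|Du_\theta|\lesssim\varrho\beta$ and $|D^2u_\theta|\lesssim\beta$. Denote derivatives in $\theta$ by primes. From \eqref{eq:coeff} we get, on all of $D$,
\begin{equation}
\label{eq:h}
|h'-\Delta\phi|^2\lesssim\tau^2\beta^4\le C\omega,\qquad|h''|\lesssim\omega,\qquad|Q'|^2+|Q''|\le C|D\phi|^2\lesssim\omega .
\end{equation}
In particular $|h[u_\theta]|\le|\Delta\phi|+O^*(1)$. With $y$ evaluated at $u_\theta$ we have
\[
\mathcal L''=2(h')^2Q+2yh''Q+4yh'Q'+(y^2+\lambda_1)Q'' ,
\]
so Young's inequality gives $|\mathcal L''|\le C|\Delta\phi|^2+O^*(\omega)$. On $\Omega$ we have $\Delta\phi=\Delta\psi+O^*(\tau)$. The integral of $O^*(\omega)$ is $O^*(\tau^{3/2})$. With \eqref{eq:psi} we conclude
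\begin{equation}
\label{eq:outer}
\int_\Omega\big(\mathcal L[u+\phi]-\mathcal L[u]\big)\,dx=\int_\Omega\mathcal L'|_{\theta=0}\,dx+o(\tau\Theta).
\end{equation}
Since $|Q'|\le|Du_\theta||D\phi|\lesssim\tau\beta$, area and volume change by $O^*(\tau)$.

\emph{Step 3: The linear term.} On $D_s(x_j)$ we have $\Delta\phi=t\Delta\Lambda_s(x-x_j)$ and $Q-1\lesssim\tau$ at $\theta=0$. By \eqref{eq:h} this gives $\mathcal L'|_{\theta=0}=2y\Delta\phi+O^*(1)$ there. Hence
\[
\int_\Omega\mathcal L'|_{\theta=0}\,dx=\kappa\phi(0)-2t\sum_j\int_{D_s(x_j)}y\,\Delta\Lambda_s(x-x_j)\,dx+O^*(\tau^{3/2}).
\]
Note that $\int\Delta\Lambda_s=2\pi$ and $\int|\Delta\Lambda_s|\le C$. In case (R) the right hand side is $-4\pi nt(H(p)-H_0)+o(t)$. In case (S) we have $y=\frac\kappa{4\pi}\log d+O(1)$ on $D_s(x_j)$ and $\phi(0)=t(\ell+\log d+O(1))$. As $\log d=-\ell/2+o(\ell)$, the right hand side is then $\frac{n+1}2\kappa t\ell+o(\tau\ell)$.

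\emph{Step 4: The second sheet.} After the rotation by $\pi$ about the first coordinate axis, the sheet through $q$ satisfies the assumptions we used at $p$, with the same $\kappa$. This rotation preserves the set $\{x_j\}$. Carry out the construction with the same $t$ and rotate back. This supplies the other halves of the $n$ catenoids, with matching orientations. Adding the two contributions proves the lemma.
\end{proof}

\section{Regularity}
\label{sec:6}

Let $f:S\to\R^3$ be a conformal branched immersion with nonconstant mean curvature and set of branch points $B$. We call $f$ \emph{minimising} if $W(f)\le W(F)$ for all branched immersions $F$ of $S$ which agree with $f$ near $B$, are unbranched elsewhere, have the area and volume of $f$ and have nonconstant mean curvature. Let $p\ne q$ be unbranched points with $f(p)=f(q)$. If the inequality is only required when $F(p)=F(q)$, we call $f$ \emph{minimising with pin $(p,q)$}.

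\begin{lemma}
\label{reg}
If $f$ is minimising, it is real analytic on $S\setminus B$ and solves \eqref{eq:EL} there. If $f$ is minimising with pin $(p,q)$, there are $\lambda_1,\lambda_2$ and $\mathbf k\in\R^3$ such that
\begin{equation}
\label{eq:force}
\delta L(f)X=\mathbf k\cdot(X(p)-X(q))\qquad\text{for }X\in C_c^\infty(S\setminus B,\R^3).
\end{equation}
Then $f$ is analytic outside $B\cup\{p,q\}$, and also at $p$ and $q$ if $\mathbf k=0$. In any case $f$ is $C^1$ near $p$ and $q$, the vector $\mathbf k$ is normal to both sheets, and in charts centred at $p$ and $q$
\begin{equation}
\label{eq:log}
|D^2f|\le C|\log|z||,\qquad(H-H_0)\nu=\pm\frac{\mathbf k}{4\pi}\log|z|+O(1).
\end{equation}
\end{lemma}
\begin{proof}
The constraints have independent first variations. The multiplier rule gives \eqref{eq:force}, with $\mathbf k=0$ if there is no pin. Fix $x_0\in S\setminus B$ and apply Lemma \ref{corr} with a set $Z$ containing $x_0$ and the pin. We work in a small conformal chart centred at $x_0$, which misses the supports of the $X_i$ and the other points of $Z$.

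For $z$ near $0$ and small $r$ let $\Omega=D_{2r}(z)\setminus D_r(z)$ and $\delta^2=\int_\Omega|D^2f|^2$, which is small. Let $l$ be the affine map for which $f-l$ and $D(f-l)$ have mean zero on $\Omega$. By Poincar\'e's inequality $Dl$ lies within $C\delta$ of the essential range of $Df$, so it is uniformly of rank two. Apply Lemma \ref{ext} to $r^{-1}(f-l)(z+r\,\cdot)$, and replace $f$ on $D_{\rho r}(z)$ by $l+r\tilde w((\cdot-z)/r)$. The new piece is immersed and has energy at most $C\delta^2+Cr^2$. Area, volume and the value at $x_0$ change by $O(r)$. Restore the value at $x_0$ by adding a fixed cutoff function, equal to one near $x_0$, times a constant vector. Then apply Lemma \ref{corr}. Both steps cost $O(r)$. Since $|\Delta f|\le C|H|$, minimality gives $\int_{D_r(z)}|\Delta f|^2\le C\delta^2+Cr$.

The identity $\int|D^2w|^2=\int|\Delta w|^2$, applied to a cutoff of $f-l$, now yields
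\[
\int_{D_r(z)}|D^2f|^2\le C\int_{D_{2r}(z)\setminus D_r(z)}|D^2f|^2+Cr .
\]
By hole filling and iteration, $\int_{D_r(z)}|D^2f|^2\le Cr^\alpha$ for some $\alpha\in(0,1)$.

Put $Y=(H-H_0)\nu$. We have $H=g^{ij}\partial_{ij}f\cdot\nu$ with the induced metric $g_{ij}=e^{2\omega}\delta_{ij}$. So the terms of $\delta L(f)X$ which contain $D^2X$ are $\int2Y\cdot\Delta X$, and \eqref{eq:force} gives
\begin{equation}
\label{eq:system}
2\Delta Y=\operatorname{div}b-\lambda_2\,\partial_1f\times\partial_2f\pm\mathbf k\delta_0,\qquad\Delta f=e^{2\omega}(Y+H_0\nu).
\end{equation}
The Dirac mass is present only if $x_0\in\{p,q\}$. Here $b$ is a polynomial of degree at most two in $D^2f$, with coefficients analytic in $Df$. Thus $\int_{D_r(z)}|b|\le Cr^\alpha$. Theorem \ref{PDE}(a) gives $Y\in L^\beta_{loc}$ for some $\beta>2$, hence $f\in W^{2,\beta}_{loc}$. If $\beta<4$, then $b\in L^{\beta/2}_{loc}$ improves the exponent to $2\beta/(4-\beta)$. By iteration we reach all finite exponents, and then $Y\mp\frac{\mathbf k}{4\pi}\log|z|\in W^{1,\beta}_{loc}$ for all $\beta<\infty$.

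Without the Dirac mass, \eqref{eq:system} now gives $f\in W^{j,\beta}_{loc}$ for all $j$ by induction, and $f$ is analytic by Theorem \ref{PDE}(b). With it, $\Delta f$ is a constant multiple of $\mathbf k\log|z|$ plus a H\"older continuous function. So $f$ is a multiple of $\mathbf k|z|^2\log|z|$ plus a $C^2$ map, which proves \eqref{eq:log}. Finally, $\mathbf k$ is normal because $Y$ is.
\end{proof}

\begin{lemma}
\label{branch}
Let $f$ be conformal and admissible with nonconstant mean curvature and $W(f)=E_g$. Then $f$ is real analytic at every branch point $p$ of odd multiplicity $m$.
\end{lemma}
\begin{proof}
As $f$ has a branch point, it is minimising by Lemma \ref{recovery}. So it is analytic and critical for $L$ on $S\setminus B$.

There are two distinct points near $p$, different from $p$, with the same image. Indeed, a blow-up of $f$ is uniformly close to a flat cone on an annulus. A regular level set of its distance to the axis of the cone contains a Jordan curve around $p$. The image of this curve lies on a cylinder and winds $m\geq3$ times around it, so it is not simple. Include such a pair in $Z$ and apply Lemma \ref{corr}. Take a chart $D_4$ centred at $p$ which misses the supports of the $X_i$ and the other points of $Z$.

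We use the spinor representation \cite{Konopelchenko}. For $\psi\in\C^2$ put
\[
\Phi(\psi)=\Big(\tfrac12(\psi_1^2-\psi_2^2),\ \tfrac i2(\psi_1^2+\psi_2^2),\ \psi_1\psi_2\Big),\qquad J\psi=(\bar\psi_2,-\bar\psi_1).
\]
A conformal immersion locally satisfies $\partial_zf=\Phi(\psi)$, where $\psi$ is unique up to sign, and then
\begin{equation}
\label{eq:dirac}
\partial_{\bar z}\psi=UJ\psi,\qquad U=\tfrac14H|\psi|^2,\qquad d\mu=|\psi|^4dx .
\end{equation}
Conversely, every solution of the first equation on a disc, with real $U$, defines a conformal map in this way. On the circles used in Lemma \ref{flat}, the rescaled $\partial_zf$ is uniformly close to $\Phi(z^{(m-1)/2}\psi_0)$ for a constant $\psi_0\neq0$. As $m$ is odd, $\psi$ is single valued on $D_4\setminus\{0\}$. It is bounded and $U\in L^2$, so \eqref{eq:dirac} holds weakly on $D_4$. By shrinking and rescaling the chart we make $\|U\|_{L^2(D_4)}$ small.

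Let $T:L^{8/5}(D_4)\to L^8(D_4)$ be the Cauchy transform. For $U'\in U+L^2(D_1)$ near $U$, the equation
\[
\psi'-T(U'J\psi')=\psi-T(UJ\psi)
\]
has a unique solution $\psi'\in L^8$, which depends smoothly on $U'$ and solves $\partial_{\bar z}\psi'=U'J\psi'$. Outside $\overline{D_1}$ this is a fixed elliptic equation with smooth coefficients. So the dependence is also smooth in $C^2(\Omega)$, where $\Omega=\overline{D_3}\setminus D_2$. Define $f'\in W^{1,4}$ by $\partial_zf'=\Phi(\psi')$ and $f'(2)=f(2)$. Join $f'$ to $f$ by a cutoff in $\Omega$ and correct by Lemma \ref{corr}. The energy on $D_2$ is $\int(4U'-H_0|\psi'|^2)^2dx$, and the total energy is a smooth function of $U'$.

If $U'$ is smooth, so is $\psi'$. By Carleman's theorem its zeros have finite order, with leading Taylor term $(z-z_0)^n\psi_0$. There the Gauss map has bounded derivative, and $f'$ has a branch point of odd multiplicity $2n+1$. The pairing and the double point chosen above are untouched, so the competitor is admissible and has energy at least $E_g$. Smooth $U'$ are dense. Hence $U$ is a local minimum of the energy.

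Differentiate in a direction $\dot U\in L^2(D_1)$. We have $\dot\psi=\mathcal R(\dot UJ\psi)$ with $\mathcal R=(1-TUJ)^{-1}T$. The correction does not change $L$ to first order. Up to boundary terms, the variation of the volume on $D_2$ is $\frac12\int f\cdot(\partial_1\dot f\times\partial_2f+\partial_1f\times\partial_2\dot f)$. Therefore
\begin{equation}
\label{eq:dU}
\int_{D_1}8(4U-H_0|\psi|^2)\dot U+\Xi(\dot\psi)=0,\qquad\Xi(\zeta):=\int_{D_2}\langle G,\zeta\rangle+\Xi_1(\zeta|_\Omega).
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the real inner product, and $G$ is a real polynomial in $(U,\psi,f)$ which is affine in $U$. The functional $\Xi_1$ collects the terms from $\Omega$ and $\partial D_2$. It is bounded in the norm of $C^2(\Omega)$, and we extend it to that space by the Hahn-Banach theorem.

The functional $\Xi\circ\mathcal R$ is bounded on $L^{8/5}(D_1)$, so it is represented by some $\chi\in L^{8/3}(D_1)$. For $\zeta\in C_c^\infty(D_1)$ we have $\mathcal R(\partial_{\bar z}\zeta-UJ\zeta)=\zeta$. Together with \eqref{eq:dU} this gives on $D_1$
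\[
-\partial_z\chi+UJ\chi=G,\qquad U=\tfrac14H_0|\psi|^2-\tfrac1{32}\langle\chi,J\psi\rangle .
\]
So $|\partial_z\chi|\le C(1+|\chi|^2)$. Starting from $L^{8/3}$, we obtain $\chi\in L^4_{loc}$ and then all finite exponents. After substituting $U$, the derivatives $\partial_{\bar z}\psi$, $\partial_z\chi$ and $\partial_zf$ are polynomials in $(\psi,\chi,f)$. Hence these maps are smooth, and they are analytic by Theorem \ref{PDE}(b).
\end{proof}

\section{Energy identity and absence of bubbling}
\label{sec:7}

We will use the following observation twice. Suppose that a conformal branched immersion has constant $H$ and $|A|$ on a component of $S$. Then this component maps into a plane, a circular cylinder or a round sphere. In the first two cases some linear function would be harmonic and nonconstant on a closed surface. So the component is a branched cover of a round sphere.

\begin{proof}[Proof of Theorem \ref{main}]
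We saw in Section \ref{sec:4} that $M_g(a,v)\neq\emptyset$. Let $f$ be the limit of a minimising sequence from Lemma \ref{limit}, so that $W(f)\le E_g$.

\emph{Step 1: The energy identity.} Suppose that $f$ is not admissible. Then it embeds a connected surface of genus $g-h$ with $h\geq1$. Its mean curvature is not constant, by Alexandrov's theorem and $36\pi v^2<a^3$. Let $F$ be a weak immersion of $S$ with area $a$, volume $v$ and nonconstant mean curvature. Inequality \eqref{eq:lower}, Lemma \ref{recovery} in genus $g-h$ and Lemma \ref{handle} give
\[
W(f)+\mathcal E_h\le E_g\le W(F)+\mathcal E_h .
\]
So $f$ is minimising, and it is smooth by Lemma \ref{reg}. Now Lemma \ref{handle} applies to $f$ itself and gives $E_g<W(f)+\mathcal E_h$, a contradiction. Thus $f$ is admissible. Lemma \ref{recovery} and \eqref{eq:locality} prove (i), and (iv) follows once (ii) is known.

\emph{Step 2: Constant mean curvature.} Suppose that $H\equiv c\ne H_0$. If $f$ is not totally umbilic, the families $F_s$ of Lemma \ref{corr2}(a) are admissible, as in the proof of Lemma \ref{recovery}. Hence
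\[
0=\delta W(f)(\phi\nu)=2(c-H_0)\int|A|^2\phi\,d\mu\qquad\text{for all }\phi\in\mathcal T .
\]
Then $|A|$ is constant, which contradicts the observation above. So $V_f$ is a sum of $k\geq2$ equal spheres. Parametrise them separately and let two of them touch with opposite normals. They solve \eqref{eq:EL} for some $(\lambda_1,\lambda_2)$, and also for $(\lambda_1+1,\lambda_2+c)$. Apply Lemma \ref{neck} with $n=g+1$ to both Lagrangians. Subtracting the results shows that $\Area+c\Vol$ changes by $o(t)$. Lemma \ref{corr2}(b) now gives admissible surfaces of energy
\[
E_g-8\pi n(c-H_0)t+o(t).
\]
Their mean curvature is not constant, as they contain pieces of catenoids. For one sign of $t$ this contradicts Lemma \ref{recovery}.

So if $H$ is constant, then $H\equiv H_0$. In this case (ii) holds with $\lambda_1=\lambda_2=0$, and $2a+3H_0v=0$ by \eqref{eq:mink}. From now on $H$ is not constant.

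\emph{Step 3: Regularity.} If $\genus\hat S=g$, or $S$ is disconnected, or $f$ is branched, then $f$ is minimising by Lemma \ref{recovery}. Lemmas \ref{reg} and \ref{branch} then give (ii). Otherwise $f$ is unbranched but not injective, and $S$ is connected of genus $g-n$ with $n\geq1$. Then $f$ is minimising with pin $(p,q)$ for every pair $p\neq q$ with $f(p)=f(q)$. Fix such a pair. We have to show that $\mathbf k=0$ in Lemma \ref{reg}.

If there is a different pair, we may use it as the pin. This shows that $f$ is analytic at $p$ or at $q$, so $\mathbf k=0$ by \eqref{eq:log}. Suppose that there is no other pair and $\mathbf k\neq0$. The two sheets are then graphs over $\mathbf k^\perp$ which meet in one point only, so one lies above the other. Lifting the upper one slightly gives a $C^1$ embedding of $S$ in which the two sheets are adjacent. By the Jordan-Brouwer theorem, $\nu(p)=-\nu(q)$. We are thus in case (S) of Lemma \ref{neck}. Choose $t$ with $\kappa t<0$. The correction of Lemma \ref{corr} changes $L$ by $O(|t|^{3/2})$. We obtain an admissible surface of genus $g$ with energy below $E_g$, contradicting Lemma \ref{recovery}.

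\emph{Step 4: Bubbling.} Suppose that $\hat S$ is disconnected. Let $p$ and $q$ be arbitrary unbranched points of $S$ in different components of $\hat S$. Move the component of $q$ by a proper rigid motion so that $f(p)=f(q)$ and $\nu(p)=-\nu(q)$. This preserves the pairing, the energy, the constraints and \eqref{eq:EL}. Apply case (R) of Lemma \ref{neck} with $n=g-\genus\hat S+1$, and then Lemma \ref{corr}. The resulting surfaces have genus $g$, so they are admissible. Therefore
\[
0\le-4\pi nt\,\big(H(p)+H(q)-2H_0\big)+o(t)
\]
for both signs of $t$, and
\begin{equation}
\label{eq:neck}
H(p)+H(q)=2H_0 .
\end{equation}
As $p$ and $q$ are arbitrary, $H$ is constant on each component of $\hat S$. With three or more components, \eqref{eq:neck} would give $H\equiv H_0$. So there are two, with $H_1+H_2=2H_0$ and $H_1,H_2\neq H_0$. By \eqref{eq:EL}, $|A|$ is constant on each of them. Hence $V_f$ is a sum of round spheres with mean curvatures $H_1$ and $H_2$.

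Parametrising these spheres separately gives another admissible surface with energy $E_g$, which solves the same equation \eqref{eq:EL}. The argument just given applies to it and shows that there are exactly two spheres. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
By Lemma \ref{limit} all multiplicities are odd, so $S=\hat S$ is a union of copies of $S^2$. Suppose that $H\equiv H_0$. The Hopf differential $(\partial_z^2f\cdot\nu)\,dz^2$ is bounded, and it is holomorphic away from the branch points. Hence it vanishes, and $V_f$ is a sum of $k\geq2$ spheres of signed radius $-2/H_0$. For $k=2$ this means $(a,v)\in\Gamma$, and for $k\geq3$ it gives \eqref{eq:points}. So neither exception in Theorem \ref{main}(iii) occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
(a) The limit satisfies $\int H^2d\mu\le(\sqrt{E_0}+|H_0|\sqrt a)^2<48\pi$. This excludes three or more spheres in the preceding proof. By Theorem \ref{Will}(b) it also excludes multiplicities $m\geq3$. So $f$ is an analytic immersion of $S^2$. Put $x=|H_0|\sqrt{a/4\pi}$. By \eqref{eq:upper} we have $E_0\le4\pi(8+4x+x^2)$, strictly if $x>0$. Finally, $8+4x+x^2\le(\sqrt{12}-x)^2$ holds for $x\le1/(1+\sqrt3)$, that is, for $H_0^2a\le2\pi(2-\sqrt3)$.

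(b) If the claim fails, there are $v_j\to v_*$ with $36\pi v_*^2=a^3$ for which the limit in Theorem \ref{main} is not an embedding. By Theorem \ref{Will}(b) and Lemma \ref{limit}, we find $F_j\in M_g(a,v_j)$ with energy within $1/j$ of the infimum and $\int H^2d\mu\geq32\pi-1/j$. Let $F_*$ be the round sphere with area $a$ and volume $v_*$. Comparison with ellipsoids, and Lemma \ref{handle} if $g\geq1$, gives $\limsup W(F_j)\le W(F_*)+\mathcal E_g$, where $\mathcal E_0=0$. By the equality case of the isoperimetric inequality, the limit of the $F_j$ in Lemma \ref{limit} is a translate of $F_*$. As $\int H\,d\mu$ converges, $\liminf W(F_j)\geq W(F_*)+16\pi$ along a subsequence. This contradicts $\mathcal E_g<16\pi$.
\end{proof}

\begin{remark}
Steps 2 and 4 also apply to the minimising bubble trees of \cite{MS}, where the infimum is taken over weak branched spheres. One leaves the branch points in place in Lemma \ref{recovery} and puts $\hat S=S$. So these trees consist of one sphere whenever $(a,v)$ is as in Theorem \ref{spheres}.
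\end{remark}

\begin{remark}
\label{sharp}
By the proof of Lemma \ref{recovery}, every conformal admissible surface of energy $E_g$ is, after translating components, the limit of a minimising sequence. This applies to $k\geq2$ spheres with $H=H_0$, where $E_0=0$ is not attained in $M_0(a,v)$ by Hopf's theorem (cf.\ \cite{MS}). It also applies to two spheres of signed radii $\pm r$ when $H_0=0=v$. Indeed, no surface in $M_g(a,0)$ is embedded, so $E_g=32\pi$. Thus neither exception in Theorem \ref{main}(iii) can be dropped. A Wente torus \cite{Wente} with $H=H_0$ is such a limit for every $g\geq1$, so the genus can drop if $f$ is not embedded.

We have not decided whether the two spheres are minimal at every point of $\Gamma$. It also remains open whether a limit with positive energy and connected $\hat S$ can be branched or lose genus. In particular, for $g\geq1$ we have not excluded that several components of $S$ are joined at pairs of even branch points.
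\end{remark}

\appendix
\section{Auxiliary results}
\label{sec:A}

These are the results from the literature on which the proofs rely.

\begin{theorem}[See \cite{KL}, Theorem 3.1 and its proof]
\label{KL}
Let $F$ be a conformal weak immersion of $D_1\setminus\{0\}$ with $\int(1+|A|^2)\,d\mu<\infty$. Then $F\in W^{2,2}_{loc}(D_1)$ and $|DF|=|z|^{m-1}e^{\omega}$ with an integer $m\geq1$ and a continuous function $\omega$. Along a sequence $\lambda\to0$ the maps $\lambda^{-m}(F(\lambda z)-F(0))$ converge weakly in $W^{2,2}_{loc}(\C\setminus\{0\})$ to a conformal flat cone of multiplicity $m$ with vertex $0$.
\end{theorem}

The next statement is \cite[Theorem 1]{CL} with the description of the convergence given after it. The bounds on the metrics come from H\'elein's theorem \cite[Theorem 5.1, Corollary 5.2]{KL}, and the bound on the images from \cite[Lemma 1.1]{Simon}.

\begin{theorem}
\label{CL}
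Let $f_k:\Sigma\to\R^3$ be smooth immersions of a closed connected oriented surface with area $a$, with $0\in f_k(\Sigma)$ and with bounded $\int H_k^2d\mu_k$. Then their images are uniformly bounded. Along a subsequence there are
\begin{itemize}
\item a closed Riemann surface $S$, possibly disconnected, and a conformal branched immersion $f:S\to\R^3$ of area $a$,
\item a finite set $P\subset S$ containing the branch points,
\item orientation preserving embeddings $\varphi_k$ into $\Sigma$ of open sets exhausting $S\setminus P$,
\end{itemize}
such that $f_k\circ\varphi_k\to f$ weakly in $W^{2,2}_{loc}(S\setminus P)$, and the induced metrics are locally uniformly bounded above and below.
\end{theorem}

\begin{theorem}
\label{Will}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite[Section 1]{Simon})} If $x$ lies on a compact immersed surface whose boundary misses $B_r(x)$, then $1\le C\int_{B_r(x)}(r^{-2}+H^2)\,d\mu$.
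\item[(b)] \textup{(\cite{LY}, \cite[Section 3]{KL})} Inversion at $x\in\R^3$ lowers $\int H^2d\mu$ of a closed conformal branched immersion $f$ by $16\pi\sum_{f(p)=x}m(p)$. In particular $\int H^2d\mu$ is at least this number.
\item[(c)] \textup{(\cite{Simon,Kusner,BK})} For $h\geq1$ the infimum $\mathcal E_h+16\pi$ is less than $32\pi$ and is attained by a smooth embedding.
\end{itemize}
\end{theorem}

\begin{lemma}[See \cite{KL}, Section 2]
The mollifications of a weak immersion converge to it in $W^{2,2}_{loc}$. On compact sets they are eventually immersions with metrics uniformly bounded above and below. In particular energy, area and volume converge.
\end{lemma}

\begin{theorem}
\label{PDE}
\leavevmode
\begin{itemize}
\item[(a)] \textup{(\cite{Adams})} Let $b\in L^1(\R^2)$ have compact support and satisfy $\int_{D_r(z)}|b|\le Cr^\alpha$ on all discs, where $0<\alpha<1$. Then $|z|^{-1}*|b|\in L^\beta_{loc}$ for $\beta<(2-\alpha)/(1-\alpha)$.
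\item[(b)] \textup{(\cite{Morrey})} Smooth solutions of a system $\Delta^jw=\Psi(w,\dots,D^{2j-1}w)$ with real analytic $\Psi$ are real analytic.
\end{itemize}
\end{theorem}

\end{document}
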